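\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={16cm,22cm},top=2.5cm,left=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\se}{\sigma_{\mathrm e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Approximation by Morse functions on Hilbert manifolds]{Approximation by Morse functions on Hilbert manifolds, and a second order approximate Morse--Sard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert manifold, Morse function, Morse--Sard theorem, fine approximation, critical point}
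\subjclass[2020]{58E05, 58B10, 58K05, 46T20}

\begin{abstract}
Let $M$ be a separable infinite-dimensional Hilbert manifold. We prove that every $f\in C^k(M)$, $2\le k\le\infty$, can be finely approximated, together with its first and second derivatives, by a $C^k$ function all of whose critical points are nondegenerate. No Fredholm or compactness hypothesis is made on $f$. Thus Morse functions are open and dense in the fine $C^2$ topology, although Sard's theorem fails on $M$. We also show that every smooth mapping from $M$ into an $m$-dimensional manifold can be approximated in the same sense by one whose critical set is a submanifold of dimension $m-1$, so that its critical values have measure zero. Finally, the critical points of a function at which the Hessian is not Fredholm can be removed altogether by a $C^2$-small perturbation.
\end{abstract}

\maketitle

\section{Introduction and main results}

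This paper is devoted to the two theorems below. Throughout, $H$ is a real, separable, infinite-dimensional Hilbert space, and a \emph{Hilbert manifold} is a separable metrizable $C^\infty$ manifold modeled on $H$.

\begin{thm}\label{T:Morse}
Let $M$ be a Hilbert manifold and $2\le k\le\infty$. Then the Morse functions form an open and dense subset of $C^k(M)$ for the fine $C^2$ topology. In particular, given $f\in C^k(H)$ and a continuous $\varepsilon:H\to(0,\infty)$, there is a Morse function $g\in C^k(H)$ such that
$$
|f(x)-g(x)|+\|Df(x)-Dg(x)\|+\|D^2f(x)-D^2g(x)\|\le\varepsilon(x)\quad\text{for all }x\in H.
$$
\end{thm}

\begin{thm}\label{T:maps}
Let $M$ be a Hilbert manifold, $N$ a smooth manifold of finite dimension $m\ge1$, and $m+1\le k\le\infty$. Then the mappings all of whose critical points are nondegenerate form an open and dense subset of $C^k(M,N)$ for the fine $C^2$ topology. The critical set of such a mapping is empty or a closed submanifold of dimension $m-1$, and its set of critical values has measure zero.
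\end{thm}

The \emph{fine} (or Whitney) $C^2$ topology has as basic open sets the sets $\{g: j^2g(M)\subset\cO\}$, where $\cO$ is an open subset of the bundle $J^2(M,N)$ of $2$-jets. For functions on an open subset of $H$, a base of neighborhoods is given by inequalities like the one in Theorem \ref{T:Morse}. As in \cite{Palais}, $g$ is a \emph{Morse function} if its Hessian at each critical point is an isomorphism of $T_xM$ onto $T_x^*M$. More generally, we call a critical point $x$ of $g:M\to N$ \emph{nondegenerate} if $Dg(x)$ has rank $m-1$ and, for a nonzero functional $\lambda$ vanishing on the range of $Dg(x)$, the operator
$$
T_xM\longrightarrow(\ker Dg(x))^*,\qquad h\longmapsto \lambda D^2g(x)(h,\cdot),
$$
is onto. This does not depend on the charts, and for $m=1$ it is the previous notion.

In finite dimensions Theorem \ref{T:Morse} is the starting point of Morse theory. It is proved by applying Sard's theorem to the gradient of $f$ and subtracting a generic linear function. Smale \cite{Smale} extended Sard's theorem to Fredholm mappings, and this yields approximation by Morse functions under a Fredholm hypothesis on the Hessian, as in the theorem of Marino and Prodi \cite{MP}. Without that hypothesis the argument breaks down. Kupka \cite{Kupka} found a $C^\infty$ function on $H$ whose critical values fill an interval, and even a cubic polynomial can behave in this way \cite{BM}. Moreover, there is a $C^\infty$ function such that \emph{every} small linear perturbation of it has a degenerate critical point; see Example \ref{Ex}.

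These examples led to the search for \emph{approximate} Morse--Sard theorems, in which a given mapping is replaced by a nearby one with few critical values. The first is due to Eells and McAlpin \cite{EM} and concerns uniform approximation. Azagra and Cepedello Boiso \cite{AC} showed that continuous mappings $M\to\R^m$ are uniform limits of smooth mappings with no critical points at all. This was carried over to other Banach spaces in \cite{HJ,AJ}, to infinite-dimensional targets by Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG}, and to nonseparable spaces in \cite{AGJ}; for the real-analytic setting see \cite{Wang}. The results closest to ours also control the first derivative. Moulis \cite{Moulis} approximated $C^1$ mappings between separable Hilbert spaces, in the fine $C^1$ topology, by smooth mappings whose critical values have empty interior. Garc\'ia-Bravo \cite{GB} removed all the critical points of $C^1$ mappings from $c_0$ or $\ell_p$, $1<p<\infty$, into $\R^m$ by perturbations small in that topology.

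We know of no earlier result of this kind, for arbitrary smooth functions on $H$, that controls the second derivative. At this order the problem changes. A nondegenerate critical point survives every $C^2$-small perturbation, so critical points can no longer be eliminated, and the conclusion of Theorem \ref{T:Morse} is the natural one to aim for. Also, the method of \cite{AC,ADG} composes with a diffeomorphism that omits the critical set, whereas a mapping $H\to H$ which is $C^1$-close to the identity is onto. The following statement is a second order counterpart of the theorems of those papers.

\begin{thm}\label{T:removal}
Let $M$ be a Hilbert manifold and $f\in C^k(M)$, $2\le k\le\infty$. Let $O$ be an open set containing all the critical points of $f$ at which the Hessian is Fredholm. Then every fine $C^2$ neighborhood of $f$ contains a $C^k$ Morse function with no critical points outside $O$. In particular, if the Hessian of $f$ is Fredholm at none of its critical points, then $f$ is a fine $C^2$ limit of $C^k$ functions without critical points.
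\end{thm}

All three theorems rest on the following local result. We fix an orthonormal basis $(e_n)$ of $H$, and write $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ (so $H_0=\{0\}$), $\pi_n$ for the orthogonal projection onto $H_n$, and $R_n=I-\pi_n$. For a $C^2$ function $h$ we denote by $h''(x)$ its Hessian operator, and put
$$
\|h\|_x=|h(x)|+|\nabla h(x)|+\|h''(x)\|.
$$

\begin{thm}\label{T:local}
Let $U\subset H$ be open, let $d\ge0$ be an integer, and let $d+2\le k\le\infty$. For every $f\in C^k(U)$ and every continuous $\varepsilon:U\to(0,\infty)$ there is $g\in C^k(U)$ such that $\|g-f\|_x\le\varepsilon(x)$ for all $x\in U$, and $0$ is a regular value of $R_d\nabla g:U\to H_d^\perp$.
\end{thm}

The proof has three steps.
\begin{itemize}
\item Step 1: For each member of a locally finite cover we choose infinite-dimensional subspaces $V$ on which $f''$ is almost a multiple of the identity, and we modify $f$ so that it decouples from them. All these subspaces are mutually orthogonal, which keeps the errors of overlapping modifications from adding up.
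\item Step 2: On each $V$ we add a small quadratic form, given by an operator $J$ whose spectrum is an interval. After this, wherever the Hessian fails to be Fredholm, it already fails to be so on one of the subspaces $V$.
\item Step 3: We add a linear term $a$, with a weight. Where the Hessian is not Fredholm, the $V$-component of the equation for a critical point essentially reads $(J-s)v=a$, with $s$ in the spectrum of $J$. For generic $a$ it has no solution, whatever $s$ may be. At the remaining points Smale's theorem applies.
\end{itemize}

The perturbation is built in Section 2, and Theorem \ref{T:local} is proved in Section 3. Section 4 contains the passage to manifolds. In Section 5 we prove Theorem \ref{T:removal} and deduce a transversality theorem. Our results stop at order two: the approximations may be $C^\infty$, but we do not control their third derivatives.

\section{Decoupling subspaces by $C^2$-small perturbations}

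In this section and the next, $U$, $d$, $k$ and $f$ are as in Theorem \ref{T:local}, and $\delta:U\to(0,1]$ is a continuous function. The letter $C$ stands for absolute constants. We fix a $C^\infty$ function $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$.

We use the standard facts about the essential spectrum $\se(T)$ of a bounded self-adjoint operator $T$ on $H$. It is compact, nonempty, and unchanged by perturbations of finite rank. The operator $T$ is Fredholm if and only if $0\notin\se(T)$. Each point of $\se(S)$ lies within $\|S-T\|$ of $\se(T)$. Finally, if $\gamma\in\se(T)$, then the spectral subspace of $T$ corresponding to any interval centered at $\gamma$ is infinite-dimensional.

\subsection{A locally finite family of cutoff functions}

Let us call a function on $H$ \emph{elementary} if it is a $C^\infty$ function of $(|x|^2,\pi_nx)$ for some $n$. In the next lemma, the device of stopping at the first $n$ for which $R_nx$ is small goes back to Moulis \cite{Moulis}.

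\begin{lemma}\label{L:cutoffs}
There are a function $r:U\to(0,1)$ and a countable family of points $c_j\in U$, numbers $\rho_j>0$ and elementary functions $\chi_j,\psi_j:H\to[0,1]$ such that:
\begin{enumerate}
\item the sets $\supp\chi_j$ lie in $U$ and form a locally finite family in $U$; $\chi_j=1$ wherever $\psi_j>0$; and the sets $\{\psi_j=1\}$ cover $U$;
\item if $x\in\supp\chi_j$, then $|x-c_j|\le3\rho_j$ and $\rho_j/2\le r(x)\le3\rho_j$;
\item $|\nabla\chi_j|+|\nabla\psi_j|\le C/\rho_j$ and $\|\chi_j''\|+\|\psi_j''\|\le C/\rho_j^2$;
\item for $x\in U$, the open ball $B_x=B(x,20r(x))$ lies in $U$, and all $y,z\in B_x$ satisfy
$$
\|f''(y)-f''(z)\|\le\delta(z)\quad\text{and}\quad\delta(y)\le2\delta(z).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call an open ball \emph{admissible} if it lies in $U$, has radius at most $1$, and any two of its points satisfy the inequalities in (4). For $x\in U$ let $20r(x)$ be the supremum of the radii of the admissible balls centered at $x$, and put $r=0$ off $U$. Then $r>0$ on $U$ by continuity, and (4) holds. A ball contained in an admissible ball is admissible, so $r$ is $\frac1{20}$-Lipschitz on $H$.

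For each $\rho\in\{2^{-q}:q\in\N\}$ and $n\ge0$, choose a set $\mathcal N_{\rho,n}\subset H_n$ which has finitely many points in each bounded set and comes within $\rho$ of every point of $H_n$. For $c\in\mathcal N_{\rho,n}$ define
\begin{align*}
\psi(x)&=\theta\Big(\frac{|x-c|^2}{2\rho^2}\Big)\Big(1-\theta\Big(\frac{2|R_{n-1}x|^2}{\rho^2}\Big)\Big),\\
\chi(x)&=\theta\Big(\frac{|x-c|^2}{4\rho^2}\Big)\Big(1-\theta\Big(\frac{4|R_{n-1}x|^2}{\rho^2}\Big)\Big),
\end{align*}
the second factors being omitted when $n=0$. These functions are elementary, and $\chi=1$ wherever $\psi>0$. On $\supp\chi$ we have $|x-c|\le3\rho$ and, if $n\ge1$, $|R_{n-1}x|\ge\rho/2$. The second factors are locally constant where $|R_{n-1}x|>\rho$, so (3) holds.

We keep those triples $(\rho,n,c)$ for which $\psi=1$ at some point $x$ with $\rho\le r(x)<2\rho$. The closed ball of center $c$ and radius $3\rho$ then lies within $5\rho$ of $x$, so $\rho/2\le r\le3\rho$ on it. This gives (2), and shows that the ball lies in $U$.

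Given $x\in U$, take $\rho$ with $\rho\le r(x)<2\rho$, the least $n$ with $|R_nx|\le\rho$, and $c\in\mathcal N_{\rho,n}$ with $|\pi_nx-c|\le\rho$. The corresponding $\psi$ equals $1$ at $x$. Finally, by (2), a small neighborhood of $x$ meets supports with only finitely many values of $\rho$. For each of these values choose $n_0$ with $|R_{n_0}x|<\rho/4$. The ball $B(x,\rho/4)$ meets no support with this $\rho$ and $n>n_0$, and finitely many with $n\le n_0$. This proves (1).
\end{proof}

Write $\delta_j=\delta(c_j)$. If $x\in\supp\chi_j$, then $|x-c_j|\le6r(x)$, so
\begin{equation}\label{E:compare}
c_j\in B_x\quad\text{and}\quad\delta_j/2\le\delta(x)\le2\delta_j .
\end{equation}
For each $j$ choose a finite subset of $\se(f''(c_j))$ that comes within $\delta_j$ of every point of this set, and repeat $(c_j,\rho_j,\chi_j,\psi_j)$ once for each of its elements. After relabeling by positive integers, Lemma \ref{L:cutoffs} still holds, each index $j$ carries a number $\gamma_j\in\se(f''(c_j))$, and
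\begin{equation}\label{E:net}
\begin{gathered}
\text{for every $l$ and every $\mu\in\se(f''(c_l))$ there is $j$ with}\\
c_j=c_l,\qquad\psi_j=\psi_l,\qquad|\gamma_j-\mu|\le\delta_j .
\end{gathered}
\end{equation}

Each $\psi_j$ has bounded support and bounded derivatives, and $\delta\ge\delta_j/2$ on its support. Hence, for sufficiently small $\kappa_j>0$, the function $\omega=\sum_j\kappa_j\psi_j$ is smooth and positive on $U$, and
\begin{equation}\label{E:weight}
\big\|\,\omega\cdot(\langle a,\cdot\rangle+b)\,\big\|_x\le\delta(x)\qquad(x\in U,\ a\in H,\ b\in\R,\ |a|\le1,\ |b|\le1).
\end{equation}

\subsection{Choosing the subspaces}

\begin{lemma}\label{L:vectors}
There is an orthonormal family $(w_{j,n})_{j,n}$ in $H_d^\perp$, where $n$ ranges over $\N$, such that:
\begin{enumerate}
\item $|f''(c_j)w_{j,n}-\gamma_jw_{j,n}|\le\delta_j$;
\item $w_{j,n}$ is orthogonal to $c_i$ and to $\nabla f(c_i)$ whenever $i\le j$;
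\item for each $i$, the vectors $(f''(c_i)-\gamma_j)w_{j,n}$, with $j\ge i$ and $n\in\N$, are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the pairs $(j,n)$ and choose the vectors one at a time. We take $w_{j,n}$ in the spectral subspace of $f''(c_j)$ for $[\gamma_j-\delta_j,\gamma_j+\delta_j]$, which is infinite-dimensional; this gives (1). The other requirements involve only $H_d$, the indices $i\le j$ and the finitely many vectors already chosen. They therefore amount to finitely many homogeneous linear conditions on $w_{j,n}$.
\end{proof}

Let $V_j$ be the closed span of $\{w_{j,n}:n\in\N\}$, and $\Pi_j$ the orthogonal projection onto $V_j$. Fix a dense sequence $(\tau_n)$ in $[-1,1]$, and define a self-adjoint operator $J_j$ by
$$
J_jw_{j,n}=\tau_nw_{j,n},\qquad J_j=0\ \text{ on }V_j^\perp .
$$

\subsection{The perturbation and its size}

For $x\in U$ put
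$$
X(x)=\sum_j\chi_j(x)\Pi_j,\qquad u(x)=X(x)x,\qquad p(x)=x-u(x).
$$
Set $\sigma_j=41\delta_j$. For $a\in H$ and $b\in\R$ with $|a|<1$ and $|b|<1$, we define
\begin{equation}\label{E:g}
\begin{aligned}
g_{a,b}(x)={}&f(p(x))+\frac12\sum_j\gamma_j\big(2\chi_j(x)-\chi_j(x)^2\big)|\Pi_jx|^2\\
&+\frac12\sum_j\sigma_j\psi_j(x)\langle J_jx,x\rangle+\omega(x)\big(\langle a,x\rangle+b\big).
\end{aligned}
\end{equation}
The first line carries out Step 1 of the introduction, and the last two terms carry out Steps 2 and 3. We shall also need the operator
$$
S(x)=(I-X(x))\,f''(p(x))\,(I-X(x))+\sum_j\gamma_j\big(2\chi_j(x)-\chi_j(x)^2\big)\Pi_j .
$$

\begin{proposition}\label{P:size}
The mapping $p$ takes $U$ into $U$, so that $g_{a,b}\in C^k(U)$. For every $x\in U$,
$$
\|g_{a,b}-f\|_x\le C\delta(x)\qquad\text{and}\qquad\|S(x)-f''(x)\|\le19\,\delta(x).
$$
\end{proposition}

\begin{proof}
Fix $x$, and write $\delta=\delta(x)$ and $r=r(x)$. Let $A$ be the finite set of indices $j$ with $x\in\supp\chi_j$; only these contribute to the sums near $x$. Put
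$$
i=\min A,\qquad\Pi=\sum_{j\in A}\Pi_j,\qquad\Gamma=\sum_{j\in A}\gamma_j\Pi_j .
$$
By Lemma \ref{L:vectors}(2) we have $\Pi c_i=\Pi\nabla f(c_i)=0$. Hence
\begin{equation}\label{E:Pix}
|u(x)|\le|\Pi x|=|\Pi(x-c_i)|\le6r,
\end{equation}
and $p(x)\in B_x\subset U$.

Near $x$, the mapping $u$ takes values in the range of $\Pi$, and
\begin{align*}
Du(x)h&=\sum_{j\in A}\big(\chi_j\Pi_jh+\langle\nabla\chi_j,h\rangle\Pi_jx\big),\\
D^2u(x)(h,h')&=\sum_{j\in A}\big(\langle\nabla\chi_j,h\rangle\Pi_jh'+\langle\nabla\chi_j,h'\rangle\Pi_jh+\langle\chi_j''h,h'\rangle\Pi_jx\big).
\end{align*}
Terms with different $j$ are orthogonal, and $\rho_j\ge r/3$ for $j\in A$. So Lemma \ref{L:cutoffs}(3) and \eqref{E:Pix} give, regardless of the size of $A$,
\begin{equation}\label{E:u}
\|Du(x)\|\le C,\qquad\|D^2u(x)\|\le C/r .
\end{equation}

For $j\in A$, Lemma \ref{L:cutoffs}(4), \eqref{E:compare} and Lemma \ref{L:vectors}(1) give
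$$
|(f''(c_i)-\gamma_j)w_{j,n}|\le\|f''(c_i)-f''(c_j)\|+\delta_j\le4\delta .
$$
These vectors are pairwise orthogonal, so $\|f''(c_i)\Pi-\Gamma\|\le4\delta$. Now let
$$
\varphi(y)=f(y)-\tfrac12\langle\Gamma y,y\rangle .
$$
Then $\Pi\nabla\varphi(c_i)=0$, and for $y\in B_x$ we obtain
\begin{equation}\label{E:phi}
\|\Pi\varphi''(y)\|=\|\varphi''(y)\Pi\|\le6\delta,\qquad|\Pi\nabla\varphi(y)|\le C\delta r,\qquad\|\varphi''(y)-\varphi''(x)\|\le\delta .
\end{equation}

Let $g_0$ be the function in the first line of \eqref{E:g}. Since $\Pi_jp(y)=(1-\chi_j(y))\Pi_jy$, we have $g_0-f=\varphi\circ p-\varphi$ near $x$. At the point $x$, therefore,
\begin{align*}
g_0-f&=\varphi(p)-\varphi(x),\\
\nabla g_0-\nabla f&=\nabla\varphi(p)-\nabla\varphi(x)-(Du)^*\nabla\varphi(p),\\
g_0''-f''&=(I-Du)^*\varphi''(p)(I-Du)-\varphi''(x)-\langle\nabla\varphi(p),D^2u\rangle .
\end{align*}
Recall that $u$, $Du$ and $D^2u$ take values in the range of $\Pi$. By \eqref{E:Pix}--\eqref{E:phi}, the three expressions are bounded by $C\delta r^2$, $C\delta r$ and $C\delta$ respectively. In the same way, with $X=X(x)$,
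$$
S(x)-f''(x)=(I-X)\varphi''(p)(I-X)-\varphi''(x)
$$
has norm at most $\delta+3\cdot6\delta=19\delta$.

Let $q(y)=\frac12\sum_j\sigma_j\psi_j(y)\langle J_jy,y\rangle$. We have $\sigma_j\le82\delta$ for $j\in A$, and $\sum_{j\in A}|\Pi_jh|\,|\Pi_jh'|\le|\Pi h|\,|\Pi h'|$ for all $h,h'$. Differentiating twice and using $r<1$, we get
$$
\|q\|_x\le C\delta\Big(1+\frac{|\Pi x|}{r}+\frac{|\Pi x|^2}{r^2}\Big)\le C\delta .
$$
The last term of \eqref{E:g} is estimated by \eqref{E:weight}.
\end{proof}

\section{Proof of Theorem \ref{T:local}}

We choose $\delta$ so small that Proposition \ref{P:size} gives $\|g_{a,b}-f\|_x\le\varepsilon(x)$. It remains to choose $a$ and $b$.

\begin{lemma}\label{L:meager}
Let $V$ be a Hilbert space with orthonormal basis $(w_n)$, let $Jw_n=\tau_nw_n$, and let $L\subset V$ be a finite-dimensional subspace. Then
$$
\bigcup_{s\in[-1,1]}\big((J-s)V+L\big)
$$
is meager in $V$.
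\end{lemma}

\begin{proof}
This set is the union, over $R\in\N$, of the sets
$$
Z_R=\{(J-s)v+z:\ |s|\le1,\ v\in V,\ |v|\le R,\ z\in L,\ |z|\le R\}.
$$
They are closed, because the balls of $V$ are weakly compact. Let $a_0\in V$ and $\eta>0$. Take $q\in\N$ with $\eta/\sqrt q>(2R+1)/q$, and divide $[-1,1]$ into $q$ intervals of equal length. Choose distinct $n_1,\dots,n_q$ such that $\tau_{n_l}$ belongs to the $l$-th interval, and so large that
$$
|\langle a_0-z,w_{n_l}\rangle|\le1/q\quad\text{for all }z\in L\text{ with }|z|\le R .
$$
The vector $a=a_0+\eta q^{-1/2}\sum_lw_{n_l}$ is at distance $\eta$ from $a_0$. Suppose that $a=(J-s)v+z\in Z_R$, and pick $l$ with $|\tau_{n_l}-s|\le2/q$. Taking the inner product with $w_{n_l}$ gives $\eta/\sqrt q\le(2R+1)/q$, which is false. So $Z_R$ has empty interior.
\end{proof}

Let $\mathcal M$ be the set of those $a\in H$ for which
\begin{equation}\label{E:M}
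\Pi_ja\in(J_j-s)V_j+\Pi_jH_n\quad\text{for some }j,\ n\text{ and }s\in[-1,1].
\end{equation}
Each $\Pi_j:H\to V_j$ is open, so $\mathcal M$ is meager by Lemma \ref{L:meager}. The following claim is the heart of the proof.

\begin{claim}\label{C:key}
If $a\notin\mathcal M$ and $R_d\nabla g_{a,b}(x)=0$, then $g_{a,b}''(x)$ is Fredholm.
\end{claim}

\begin{proof}
Write $g=g_{a,b}$. Near $x$, all the functions $\chi_j$, $\psi_j$ and $\omega$ are smooth functions of $(|y|^2,\pi_ny)$, for a single $n$. Replacing their arguments in \eqref{E:g} by independent variables $(t,\zeta)\in\R\times H_n$, we obtain a $C^2$ function $G(y,t,\zeta)$, defined near $(x,|x|^2,\pi_nx)$, with $g(y)=G(y,|y|^2,\pi_ny)$. Let $\lambda=2\,\partial_tG(x,|x|^2,\pi_nx)$. By the chain rule,
$$
\nabla g(x)=\nabla_yG+\lambda x+z,\qquad g''(x)=G_{yy}+\lambda I+K,
$$
where $z\in H_n$ and $K$ has finite rank. What matters is that the same number $\lambda$ occurs in both formulas.

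The derivatives of $G$ with respect to $y$ are computed by treating $\chi_j$, $\psi_j$ and $\omega$ as constants. Thus
$$
G_{yy}=S(x)+\sum_j\sigma_j\psi_j(x)J_j .
$$
Let $A'=\{j:\psi_j(x)>0\}$. For $j\in A'$ we have $\chi_j(x)=1$, so $\Pi_j(I-X(x))=0$. It follows that $S(x)\Pi_j=\Pi_jS(x)=\gamma_j\Pi_j$, and that
\begin{equation}\label{E:component}
\Pi_j\nabla g(x)=\big(\gamma_j+\lambda+\sigma_j\psi_j(x)J_j\big)\Pi_jx+\omega(x)\Pi_ja+\Pi_jz\qquad(j\in A').
\end{equation}

Suppose that $g''(x)$ is not Fredholm, that is, $-\lambda\in\se(G_{yy})$. We assert that
\begin{equation}\label{E:band}
|\gamma_j+\lambda|\le\sigma_j\psi_j(x)\quad\text{for some }j\in A'.
\end{equation}
The finitely many subspaces $V_j$, $j\in A'$, reduce both $G_{yy}$ and $S(x)$. On $V_j$ the operator $G_{yy}$ equals $\gamma_j+\sigma_j\psi_j(x)J_j$, and on the orthogonal complement of their sum it equals $S(x)$. So either \eqref{E:band} holds, or $-\lambda\in\se(S(x))$. In the second case take $l$ with $\psi_l(x)=1$. By Proposition \ref{P:size}, Lemma \ref{L:cutoffs}(4) and \eqref{E:compare},
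$$
\|S(x)-f''(c_l)\|\le20\,\delta(x)\le40\,\delta_l .
$$
Hence $-\lambda$ lies within $40\delta_l$ of $\se(f''(c_l))$. By \eqref{E:net} there is $j$ with $\psi_j(x)=1$ and $|\gamma_j+\lambda|\le41\delta_j=\sigma_j$. So \eqref{E:band} holds in this case too.

For this $j$, write $\gamma_j+\lambda=-s\,\sigma_j\psi_j(x)$ with $s\in[-1,1]$. Since $V_j\subset H_d^\perp$, the left side of \eqref{E:component} vanishes, and so
$$
\omega(x)\,\Pi_ja=-\sigma_j\psi_j(x)(J_j-s)\Pi_jx-\Pi_jz .
$$
As $\omega(x)>0$, this is \eqref{E:M}, contrary to $a\notin\mathcal M$.
\end{proof}

We finish with the theorem of Smale \cite{Smale}: \emph{if a $C^q$ mapping between second countable Banach manifolds is Fredholm of index $d\ge0$, and $q>d$, then its set of critical values is meager.}

Let $\mathcal W$ be the open set of triples $(x,a,b)$, with $x\in U$, $|a|<1$ and $|b|<1$, for which $g_{a,b}''(x)$ is Fredholm. The mapping
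$$
\Psi:\mathcal W\to H_d^\perp,\qquad\Psi(x,a,b)=R_d\nabla g_{a,b}(x),
$$
is of class $C^{k-1}$. Its derivative in the direction $(0,a',-\langle a',x\rangle)$ is $\omega(x)R_da'$, so $\Psi$ is a submersion, and $Z=\Psi^{-1}(0)$ is a $C^{k-1}$ submanifold. A self-adjoint Fredholm operator has index $0$, so $D_x\Psi=R_dg_{a,b}''(x):H\to H_d^\perp$ is Fredholm of index $d$.

The differential of the projection $Z\to H\times\R$, $(x,a,b)\mapsto(a,b)$, has kernel and cokernel isomorphic to those of $D_x\Psi$. Since $k-1>d$, Smale's theorem shows that the critical values of this projection form a meager set. By Baire's theorem there is a regular value $(a,b)$ with $|a|<1$, $|b|<1$ and $a\notin\mathcal M$. If $R_d\nabla g_{a,b}(x)=0$, then $(x,a,b)\in Z$ by Claim \ref{C:key}, and therefore $R_dg_{a,b}''(x)$ is onto. The function $g=g_{a,b}$ has the required properties. \qed

\section{Proofs of Theorems \ref{T:Morse} and \ref{T:maps}}

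Call a jet in $J^2(M,N)$ \emph{good} if it is noncritical or is a nondegenerate critical jet. In charts, a jet of rank $m-1$ is good exactly when the operator
$$
H\times(\R^m)^*\longrightarrow H^*,\qquad(h,\mu)\longmapsto\lambda D^2g(x)(h,\cdot)+\mu Dg(x),
$$
is onto. The rank is lower semicontinuous; among jets of rank $m-1$ the functional $\lambda$ can locally be chosen to depend continuously on the jet; and surjective operators form an open set. So the good jets form an open subset $\cG_1$ of $J^2(M,N)$. This proves the openness in both theorems.

Near a point where the rank of $Dg$ is at least $m-1$, there are $C^k$ charts in which $g=(\pi_{m-1},\varphi)$, where $H_{m-1}$ is identified with $\R^{m-1}$. The critical set is then $\{R_{m-1}\nabla\varphi=0\}$, and a critical point $x$ is nondegenerate if and only if $R_{m-1}\varphi''(x)$ maps $H$ onto $H_{m-1}^\perp$. In that case the self-adjoint operator $\varphi''(x)$ has range of finite codimension, so it is Fredholm of index $0$, and the kernel of $R_{m-1}\varphi''(x)$ has dimension $m-1$. Hence, if all the critical points of $g$ are nondegenerate, they form a closed $C^{k-1}$ submanifold of dimension $m-1$. Its image in $N$ has measure zero.

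Only density remains to be proved. We use the following form of the usual patching argument.

\begin{lemma}\label{L:patch}
Let $\cO$ and $\cG$ be open subsets of $J^2(M,N)$, let $\mathcal F$ be the set of $g\in C^k(M,N)$ with $j^2g(M)\subset\cO$, and let $(O_i)_{i\in\N}$ be a locally finite open cover of $M$. Suppose that for each $i$ there is a chart $W_i\cong\R^m$ of $N$ with the following property: every $g\in\mathcal F$ maps $O_i$ into $W_i$, and $g|_{O_i}$ is a fine $C^2$ limit of $C^k$ mappings $O_i\to W_i$ whose jets lie in $\cG$. If $\mathcal F$ is nonempty, then some $g\in\mathcal F$ satisfies $j^2g(M)\subset\cG$.
\end{lemma}

\begin{proof}
Choose closed sets $K_i\subset O_i$ covering $M$, and smooth functions $\beta_i:M\to[0,1]$, supported in $O_i$ and equal to $1$ near $K_i$. Start with any $g_0\in\mathcal F$. Suppose that $g_{i-1}\in\mathcal F$ has its jets in $\cG$ over $K_1\cup\dots\cup K_{i-1}$. Take $h:O_i\to W_i$ with jets in $\cG$, and put $g_i=g_{i-1}+\beta_i(h-g_{i-1})$ on $O_i$ and $g_i=g_{i-1}$ elsewhere. The jet of $g_i$ at a point of $O_i$ depends continuously on that of $h$. So, if $h$ is close enough to $g_{i-1}|_{O_i}$, then $g_i\in\mathcal F$ and $g_i$ still has its jets in $\cG$ over $K_1\cup\dots\cup K_{i-1}$. Near $K_i$ we have $g_i=h$. The sequence $(g_i)$ is locally eventually constant, and its limit is the required mapping.
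\end{proof}

\begin{proposition}\label{P:families}
Let $t:M\to\R^d$ be a $C^k$ submersion, where $d\ge0$ and $k\ge d+2$. Then the functions $\varphi$ for which $(t,\varphi):M\to\R^{d+1}$ has only nondegenerate critical points are dense in $C^k(M)$ for the fine $C^2$ topology.
\end{proposition}

\begin{proof}
Take a countable locally finite cover of $M$ by domains of $C^k$ charts in which $t=\pi_d$. In such a chart, the condition on $\varphi$ says that $0$ is a regular value of $R_d\nabla\varphi$. Apply Theorem \ref{T:local} and Lemma \ref{L:patch}, with $N=\R$ and with $\cG$ the open set of jets of functions $\varphi$ for which the jet of $(t,\varphi)$ is good.
\end{proof}

The case $d=0$ completes the proof of Theorem \ref{T:Morse}.

\begin{proof}[Proof of Theorem \ref{T:maps}]
For $2\le c\le m+1$ let $\cG_c$ be the open set of jets of rank greater than $m-c$; in particular $\cG_{m+1}=J^2(M,N)$. By downward induction it suffices to prove the following, for $1\le c\le m$: if $\cO$ is open and $j^2f(M)\subset\cO\cap\cG_{c+1}$, then some $g\in C^k(M,N)$ satisfies $j^2g(M)\subset\cO\cap\cG_c$.

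Put $d=m-c$. The rank of $Df$ is at least $d$ everywhere. So there are a countable locally finite cover of $M$ by chart domains $O_i$, and charts $W_i\cong\R^m$ of $N$, such that $f(\overline{O_i})\subset W_i$ and the first $d$ components of $f$ in $W_i$ have independent differentials on $\overline{O_i}$. These are open conditions on jets over a locally finite family of closed sets. Shrinking $\cO$, we may assume that they hold for every mapping $g$ with jets in $\cO$.

We check the hypothesis of Lemma \ref{L:patch} with $\cG=\cG_c$. On $O_i$, which we regard as an open subset of $H$, write $g=(t,\varphi_1,\dots,\varphi_c)$, where $t:O_i\to\R^d$ is a submersion. By Proposition \ref{P:families}, after an arbitrarily small change of $\varphi_1$, all the critical points of $(t,\varphi_1)$ are nondegenerate. If $c=1$ we are done.

If $c\ge2$, the critical set $Z$ of $(t,\varphi_1)$ is a finite-dimensional submanifold, hence $\sigma$-compact, and $Dg$ has rank greater than $d$ off $Z$. Replace $\varphi_2$ by $\varphi_2+\omega\langle a,\cdot\rangle$, where $|a|<1$ and $\omega>0$ satisfies \eqref{E:weight} on $O_i$ for an arbitrarily small $\delta$. If the new mapping has rank $d$ at some $x\in Z$, then
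$$
a\in\operatorname{span}\{\nabla\varphi_2(x),\nabla\omega(x),\nabla t_1(x),\dots,\nabla t_d(x)\}.
$$
The union of these subspaces over $x\in Z$ is $\sigma$-compact, hence meager in $H$. For $a$ outside this union, the new mapping has rank greater than $d$ at every point of $O_i$.
\end{proof}

\section{Proof of Theorem \ref{T:removal}, an example, and remarks}

The next lemma adapts an idea of Shkarin \cite{Shkarin}, who used multiplication by the variable on $L^2[0,1]$ to disprove Rolle's theorem in Hilbert space.

\begin{lemma}\label{L:model}
There is a $C^\infty$ function $F$ on $L^2[0,1]$ without critical points such that $E(v)=F(v)-|v|^2$ vanishes for $|v|^2\ge2$, and $E$, $\nabla E$ and $E''$ are bounded.
\end{lemma}

\begin{proof}
Let $(Jv)(\tau)=\tau v(\tau)$, and let $\mathbf 1$ be the constant function $1$. Put $\theta_0(s)=\theta(4s)$, take $\kappa>0$ with $\kappa\sup|\theta_0'|<1$, and define
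$$
F(v)=|v|^2-2\theta(|v|^2)\langle Jv,v\rangle+\kappa\,\theta_0(|v|^2)\langle\mathbf 1,v\rangle .
$$
With $\theta$, $\theta_0$ and their derivatives evaluated at $|v|^2$, we have
$$
\nabla F(v)=2(\mu-2\theta J)v+\kappa\theta_0\mathbf 1,\qquad\mu=1-2\theta'\langle Jv,v\rangle+\kappa\theta_0'\langle\mathbf 1,v\rangle .
$$
Suppose that $\nabla F(v)=0$. If $\theta_0>0$, then $\theta=1$, $\theta'=0$ and $0<\mu<2$. So $v(\tau)$ is a nonzero multiple of $1/(\mu-2\tau)$, which is not in $L^2[0,1]$. If $\theta_0=0$ and $\theta>0$, then $v\ne0$ is an eigenvector of $J$, and $J$ has none. If $\theta=0$, then $\nabla F(v)=2v\ne0$. The remaining assertions are clear.
\end{proof}

For a self-adjoint operator $T$, let $\gamma(T)=\operatorname{dist}(0,\se(T))$. This is a continuous function of $T$.

\begin{lemma}\label{L:remove}
There is an absolute constant $C_1$ with the following property. Let $g$ be a $C^k$ function on an open ball $B$ centered at $0$. Suppose that $0$ is its only critical point and that $T=g''(0)$ is invertible. Then there is a $C^k$ function $\tilde g$ on $B$, without critical points, such that $\tilde g=g$ outside a smaller concentric ball and $\|\tilde g-g\|_x\le C_1\gamma(T)$ for all $x\in B$.
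\end{lemma}

\begin{proof}
Write $\gamma=\gamma(T)>0$ and $e(x)=g(x)-g(0)-\frac12\langle Tx,x\rangle$. As $\rho\to0$, the function $\theta(|x|^2/\rho^2)e(x)$ tends uniformly to $0$ together with its first two derivatives, and its gradient is $o(1)|x|$. Since $T$ is invertible, subtracting it from $g$ creates no new critical point when $\rho$ is small. So we may assume that $e=0$ near $0$. Changing the sign of $g$ if necessary, we may also assume that $\gamma\in\se(T)$.

The spectral subspace $V$ of $T$ for $[\gamma/2,2\gamma]$ is infinite-dimensional. Hence there is an isomorphism $\Lambda:V\to L^2[0,1]$ with $|\Lambda v|^2=\frac12\langle Tv,v\rangle$, and $\|\Lambda\|^2\le\gamma$. For $x=y+v$, with $y\in V^\perp$ and $v\in V$, set
$$
\tilde g(x)=g(x)+\eta^2\,\theta\Big(\frac{|y|^2}{\eta^2R^2}\Big)E\Big(\frac{\Lambda v}{\eta}\Big),
$$
where $R$ is large and then $\eta>0$ is small. The added term is supported in a small ball on which $e=0$, and we work in that ball.

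If $|y|\le\eta R$, the derivative of $\tilde g$ with respect to $v$ is that of $\eta^2F(\Lambda v/\eta)$, which is not zero. If $|y|>\eta R$, the gradient with respect to $y$ is $Ty+2R^{-2}\theta'E\,y$, which is not zero when $R$ is large, because $T$ is invertible. Finally, the Hessian of the added term has norm at most $C(\gamma+\sqrt\gamma/R+1/R^2)$, and its value and gradient tend uniformly to $0$ with $\eta$. Taking $R\ge\gamma^{-1/2}$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:removal}]
Let $\cO\subset J^2(M,\R)$ be an open set containing $j^2f(M)$. In a chart, a jet is a quadruple $\xi=(x,t,v,T)$ consisting of a point, a value, a gradient and a Hessian. Let $\Delta(\xi)$ be its distance, in the sum norm, to the complement of the part of $\cO$ lying over that chart. Let $\cO'$ be the set of those $\xi\in\cO$ for which $x\in O$, or $v\ne0$, or $2C_1\gamma(T)<\Delta(\xi)$ in some chart. This set is open. It contains $j^2f(M)$, since $\gamma(T)=0$ at the critical points of $f$ outside $O$.

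By Theorem \ref{T:Morse} there is a $C^k$ Morse function $g$ with $j^2g(M)\subset\cO'$. Its critical points form a closed discrete set. Each critical point $z\notin O$ has a chart in which $2C_1\gamma(g''(z))<\Delta(j^2g(z))$. In this chart choose a ball about $z$, containing no other critical point, on which $j^2g$ stays within $\Delta(j^2g(z))/4$ of $j^2g(z)$. We may take these balls pairwise disjoint and locally finite in $M$. Applying Lemma \ref{L:remove} in each of them, we obtain a Morse function whose jets lie in $\cO$ and whose critical points lie in $O$.
\end{proof}

Theorem \ref{T:maps} also gives Thom's transversality theorem in the $C^2$ topology.

\begin{corollary}
Let $M$, $N$ and $k$ be as in Theorem \ref{T:maps}, and let $Z$ be a closed smooth submanifold of $N$. Then the mappings transversal to $Z$ are open and dense in $C^k(M,N)$ for the fine $C^2$ topology.
\end{corollary}

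\begin{proof}
The jets transversal to $Z$ form an open set. Apply Lemma \ref{L:patch}, with charts of $N$ in which $Z$ is empty or a linear subspace. It then suffices to approximate a mapping $f\in C^k(U,\R^q)$, where $U\subset H$ is open and $1\le q\le m$, by mappings that have $0$ as a regular value. Take $\omega$ as in \eqref{E:weight}, with $\delta$ small. By Theorem \ref{T:maps}, approximate $f/\omega$ by a mapping $G$ whose critical values have measure zero, and choose a regular value $b$ of $G$ with $|b|<1$. Then $g=\omega\,(G-b)$ is close to $f$, and $Dg=\omega\,DG$ is onto at each zero of $g$.
\end{proof}

The following example, modeled on a construction of Bates \cite{Bates}, shows that linear perturbations alone cannot prove Theorem \ref{T:Morse}.

\begin{example}\label{Ex}
Let $(z_n)$ be dense in the unit ball of $H$. For $s=(n_1,\dots,n_l)\in\N^l$ put $c_s=\sum_{i\le l}10^{-i}e_{n_i}$, and define
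$$
f(x)=\sum_{l\ge1}2^{-l^2}\sum_{s\in\N^l}\theta\big(25\cdot100^{l}|x-c_s|^2\big)\,\langle z_{n_l},x-c_s\rangle .
$$
For fixed $l$, the points $c_s$ are at mutual distances at least $10^{-l}$, and the corresponding terms are supported within $10^{-l}/3$ of them. So the $q$-th derivative of the inner sum is bounded by $C_q10^{lq}$, and $f\in C^\infty(H)$. At a point $x=\sum_{i\ge1}10^{-i}e_{n_i}$ we have
$$
\nabla f(x)=\sum_{l\ge1}2^{-l^2}z_{n_l},\qquad f''(x)=0 .
$$
Every $a\in H$ with $|a|\le1/2$ is the sum of such a series: choose $n_l$ so that the remainder after $l$ terms has norm at most $2^{-(l+1)^2}$. Thus $f-\langle a,\cdot\rangle$ has a degenerate critical point for every such $a$.
\end{example}

\begin{remark}
In Theorem \ref{T:Morse} one can keep $g=f$ outside any open set $W$ containing the closed set $D$ of degenerate critical points of $f$. Take a smooth function $\beta$, supported in $W$ and equal to $1$ on an open set $W'\supset D$, and put $g=f+\beta(h-f)$, where $h$ is a Morse function close to $f$. Then $g=h$ on $W'$. Over the closed set $M\setminus W'$ the jets of $f$ are good, and so are those of $g$ if $h$ is close enough to $f$.
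\end{remark}

\begin{remark}
We do not know whether Morse functions are dense in $C^\infty(H)$ for the fine $C^3$ topology. The perturbation \eqref{E:g} suppresses the third order interaction between $V_j$ and the remaining variables, and in general this interaction is not small in $C^3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D. Azagra and M. Cepedello Boiso, \emph{Uniform approximation of continuous mappings by smooth mappings with no critical points on Hilbert manifolds}, Duke Math. J. 124 (2004), 47--66.

\bibitem{ADG} D. Azagra, T. Dobrowolski and M. Garc\'ia-Bravo, \emph{Smooth approximations without critical points of continuous mappings between Banach spaces, and diffeomorphic extractions of sets}, Adv. Math. 354 (2019); arXiv:1811.07587.

\bibitem{AGJ} D. Azagra, M. Garc\'ia-Bravo and M. Jim\'enez-Sevilla, \emph{Approximate Morse--Sard type results for non-separable Banach spaces}, J. Funct. Anal. 287 (2024).

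\bibitem{AJ} D. Azagra and M. Jim\'enez-Sevilla, \emph{Approximation by smooth functions with no critical points on separable Banach spaces}, J. Funct. Anal. 242 (2007), 1--36.

\bibitem{Bates} S. M. Bates, \emph{On smooth rank-1 mappings of Banach spaces onto the plane}, J. Differential Geom. 37 (1993), 729--733.

\bibitem{BM} S. M. Bates and C. G. Moreira, \emph{De nouvelles perspectives sur le th\'eor\`eme de Morse--Sard}, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001), 13--17.

\bibitem{EM} J. Eells and J. McAlpin, \emph{An approximate Morse--Sard theorem}, J. Math. Mech. 17 (1967/68), 1055--1064.

\bibitem{GB} M. Garc\'ia-Bravo, \emph{Extraction of critical points of smooth functions on Banach spaces}, J. Math. Anal. Appl. 482 (2020); arXiv:1905.04087.

\bibitem{HJ} P. H\'ajek and M. Johanis, \emph{Smooth approximations without critical points}, Cent. Eur. J. Math. 1 (2003), 284--291.

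\bibitem{Kupka} I. Kupka, \emph{Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds}, Proc. Amer. Math. Soc. 16 (1965), 954--957.

\bibitem{MP} A. Marino and G. Prodi, \emph{Metodi perturbativi nella teoria di Morse}, Boll. Un. Mat. Ital. (4) 11 (1975), no. 3, suppl., 1--32.

\bibitem{Moulis} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier 21 (1971), no. 4, 293--345.

\bibitem{Palais} R. S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963), 299--340.

\bibitem{Shkarin} S. A. Shkarin, \emph{On Rolle's theorem in infinite-dimensional Banach spaces}, Math. Notes 51 (1992), 311--317.

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{Wang} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases}, arXiv:2611.12181.

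\end{thebibliography}

\end{document}
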